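\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}

\begin{document}

\begin{center}
{\large\bf The minimum entropy production principle\\ by completing a square}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}
{\footnotesize\noindent{\bf Abstract: }
For a finite Markov jump process at distance $\ep$ from detailed balance, the rate function of the occupation times is, to leading order, one quarter of the excess entropy production rate. We derive this theorem of Maes and Neto\v{c}n\'y from an inequality that holds arbitrarily far from equilibrium and is proved by completing a square. No optimizer has to be located or expanded, and the remainder improves from $o(\ep^2)$ to $O(\ep^3)$. For perturbations that open new transitions, we determine exactly when the relation survives.\par}

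\section{Introduction}

A weakly driven system tends to settle where it dissipates about as little as the driving permits. This is the minimum entropy production principle of Prigogine~\cite{P}, checked for Markov models by Klein and Meijer~\cite{KM}. It is an approximation, and it has counterexamples~\cite{L}. Maes and Neto\v{c}n\'y~\cite{MN} accounted for its status through fluctuation theory. The stationary law $\rho$ always minimizes the Donsker--Varadhan (DV) functional $I$, and their main result, Theorem~5.1 of~\cite{MN}, compares $I$ with the entropy production rate $\si$ near equilibrium:
\begin{equation}\label{eq:MN}
 I^\ep(\mu^\ep)=\frac14\bigl[\si^\ep(\mu^\ep)-\si^\ep(\rho^\ep)\bigr]+o(\ep^2).
\end{equation}

We know of two routes to~\eqref{eq:MN}. The original one locates the maximizer in the variational formula for $I$ by compactness and concavity estimates. It then expands that maximizer using the inverse mapping theorem, and matches the outcome with a path-space expansion of $\si$. The second route~\cite{MN2,MNW} starts from the joint rate function of occupations and currents, for which a rigorous theory is available~\cite{BFG}. One expands it to second order, observes that occupations and currents decouple, and minimizes over divergence-free currents. This is shorter, but it is carried out formally: a full proof also needs the contraction to $I$ and an exchange of the limit $\ep\to0$ with the minimization.

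The proof given here uses only the variational formula for $I$, and it solves no optimization problem near equilibrium. We introduce an explicit sum of squares $H$, which near equilibrium is $\si/4$ bond by bond. The point is that $H-I$, regarded as a function of the measure, is \emph{increasing and homogeneous of degree one}. Its value at $\mu$ is therefore squeezed between two multiples of its value at $\rho$, where $I$ vanishes. That gives~\eqref{eq:MN} at once.

The algebra behind this is not new. Completing the square is how $I$ is computed under detailed balance; see~\cite{dH} and \cite[Theorem~3.1]{MN}. The closest earlier result is that of Kaiser, Jack and Zimmer~\cite[Proposition~2.2]{KJZ1}, who make essentially our substitution without detailed balance and then discard the square. In our notation they obtain $I\le H$, next to a Dirichlet-form lower bound. The gap between those two bounds is in general of order $\ep^2$, too wide for~\eqref{eq:MN}. The functional $2H$, and the resulting way of writing $I$, also belong to the force--current formalism of~\cite{KJZ2,DZ}. Our step is to keep the square and compare it at $\mu$ and at $\rho$; to our knowledge that comparison is new.

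Section~\ref{sec:ld} fixes the notation and Section~\ref{sec:comp} proves the comparison. The theorem is stated in Section~\ref{sec:ep}, and proved there for perturbations that keep the set of allowed transitions. Section~\ref{sec:new} treats the other perturbations, and Section~\ref{sec:concl} collects some consequences.

\section{Occupation times and their rate function}\label{sec:ld}

Consider an irreducible Markov jump process on a finite set $\Omega$, with rates $k(x,y)\ge0$ for $x\ne y$, generator $Lg(x)=\sum_{y\neq x}k(x,y)[g(y)-g(x)]$ and stationary law $\rho>0$. The probability that the fractions of time spent in the various states up to time $T$ are close to $\mu$ decays like $e^{-TI(\mu)}$, where~\cite{DV,dH}
\begin{equation}\label{eq:I}
 I(\mu)=\sup_{g>0}\ \sum_{x,\,y\ne x}\mu(x)k(x,y)\Bigl[1-\frac{g(y)}{g(x)}\Bigr].
\end{equation}
As in~\cite{MN}, we work with~\eqref{eq:I}, which may be taken as the definition of $I$. The choice $g=1$ shows that $I\ge0$. For $\mu=\rho$, the inequality $1-t\le-\log t$ bounds the sum by $-\sum_x\rho(x)\,(L\log g)(x)$, which is zero by stationarity. Hence
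\begin{equation}\label{eq:zero}
 I(\rho)=0.
\end{equation}

A \emph{bond} $(xy)$ is an unordered pair of states with $k(x,y)+k(y,x)>0$, and $\sum_{(xy)}$ runs over all bonds.

\section{Dynamics without detailed balance}\label{sec:comp}

We measure the imbalance between forward and backward probability fluxes by
\begin{equation}\label{eq:H}
 H(\mu)=\sum_{(xy)}\Bigl(\sqrt{\mu(x)k(x,y)}-\sqrt{\mu(y)k(y,x)}\Bigr)^2 .
\end{equation}
Nothing in this section is assumed to be small.

\begin{proposition}\label{prop}
If $m\rho\le\mu\le M\rho$ with $m,M>0$, then
\begin{equation}\label{eq:squeeze}
 mH(\rho)\le H(\mu)-I(\mu)\le MH(\rho).
\end{equation}
In particular, for every $\mu>0$ and with $\delta=\max_x|\mu(x)/\rho(x)-1|$,
\begin{equation}\label{eq:delta}
 \bigl|I(\mu)-[H(\mu)-H(\rho)]\bigr|\le\delta\,H(\rho).
\end{equation}
\end{proposition}

\begin{proof}
For $a,b\ge0$ and $t>0$,
\[
 a(1-t)+b(1-1/t)=\bigl(\sqrt a-\sqrt b\,\bigr)^2-\bigl(\sqrt{at}-\sqrt{b/t}\,\bigr)^2 .
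\]
Apply this to each bond in~\eqref{eq:I}, with $a=\mu(x)k(x,y)$, $b=\mu(y)k(y,x)$ and $t=g(y)/g(x)$. Substituting $g=v\sqrt\mu$ gives
\begin{equation}\label{eq:key}
 H(\mu)-I(\mu)=\inf_{v>0}\sum_{(xy)}\sqrt{\mu(x)\mu(y)}
 \left(\sqrt{k(x,y)\frac{v(y)}{v(x)}}-\sqrt{k(y,x)\frac{v(x)}{v(y)}}\,\right)^{2}.
\end{equation}
The squares do not involve $\mu$, and each weight $\sqrt{\mu(x)\mu(y)}$ lies between $m$ and $M$ times $\sqrt{\rho(x)\rho(y)}$. So~\eqref{eq:key} lies between $m$ and $M$ times its value at $\rho$, which is $H(\rho)$ by~\eqref{eq:zero}. For~\eqref{eq:delta}, take $m=\min\mu/\rho$ and $M=\max\mu/\rho$.
\end{proof}

\begin{remark}
Detailed balance means $H(\rho)=0$. In that case~\eqref{eq:squeeze} reduces to the classical formula $I=H$.
\end{remark}

\section{Comparison with the entropy production}\label{sec:ep}

Assume from now on that $k(x,y)>0$ if and only if $k(y,x)>0$. Otherwise the entropy production rate is infinite at every positive measure and~\eqref{eq:MN} has no meaning. For $\mu>0$ that rate is~\cite{S}
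\begin{equation}\label{eq:sigma}
 \si(\mu)=\sum_{(xy)}\bigl[\mu(x)k(x,y)-\mu(y)k(y,x)\bigr]\log\frac{\mu(x)k(x,y)}{\mu(y)k(y,x)} .
\end{equation}

The setting is that of~\cite{MN}. The rates $k^\ep(x,y)\ge0$ are smooth in $\ep$ for $|\ep|\le\ep_0$. The reference rates $k^0$ are irreducible and satisfy $\rho^0(x)k^0(x,y)=\rho^0(y)k^0(y,x)$. The probability measures $\mu^\ep$ are smooth in $\ep$, with $\mu^0=\rho^0$.

For small $\ep$ the process remains irreducible. Its stationary law $\rho^\ep$ is smooth in $\ep$, by Cramer's rule applied to the stationarity equations with one of them replaced by the normalization. Thus
\begin{equation}\label{eq:close}
 k^\ep=k^0+O(\ep),\qquad \mu^\ep=\rho^0+O(\ep),\qquad \rho^\ep=\rho^0+O(\ep).
\end{equation}
Call a bond of $k^\ep$ \emph{new} if it is not a bond of $k^0$.

\begin{theorem}\label{thm}
{\rm(i)} If there are no new bonds, then
\[
 I^\ep(\mu^\ep)=\frac14\bigl[\si^\ep(\mu^\ep)-\si^\ep(\rho^\ep)\bigr]+O(\ep^3).
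\]
{\rm(ii)} In general,
\[
 I^\ep(\mu^\ep)=\frac14\bigl[\si^\ep(\mu^\ep)-\si^\ep(\rho^\ep)-B^\ep\bigr]+O(\ep^3),
\]
where
\[
 B^\ep=\sum_{x,y:\ (xy)\ \mathrm{new}}\bigl[\mu^\ep(x)-\rho^\ep(x)\bigr]\,k^\ep(x,y)\log\frac{k^\ep(x,y)}{k^\ep(y,x)}
\]
is a sum over ordered pairs. Hence~\eqref{eq:MN} holds if and only if $B^\ep=o(\ep^2)$. This is so whenever $\log[k^\ep(x,y)/k^\ep(y,x)]=o(1/|\ep|)$ on the new bonds.
\end{theorem}

Part~(i) is the case covered by the proof in~\cite{MN}. That proof uses the density of the perturbed path measure with respect to the reference one, and this density exists only when there are no new bonds. The wording of the hypotheses in~\cite{MN} does not exclude new bonds, so we include part~(ii). Remark~\ref{rem:ex} shows that the condition on $B^\ep$ cannot be dropped.

\subsection{Entropy production and time reversal}
In~\cite{MN}, $\si(\mu)$ is introduced on path space and then identified with~\eqref{eq:sigma}. We recall why the two agree. Compare the weight of a path $(x_t)_{0\le t\le\tau}$ started from $\mu$ with the weight of the reversed path started from the evolved law $\mu_\tau$. The waiting-time factors cancel, and the logarithm of the ratio is
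\[
 \log\mu(x_0)-\log\mu_\tau(x_\tau)+\sum_{\text{jumps }x\to y}\log\frac{k(x,y)}{k(y,x)} .
\]
By the master equation, the mean of the first two terms has derivative $\sum_{x,y\neq x}\mu(x)k(x,y)\log[\mu(x)/\mu(y)]$ at $\tau=0$. Jumps $x\to y$ initially occur with frequency $\mu(x)k(x,y)$. Adding the two contributions gives~\eqref{eq:sigma}.

\subsection{Proof of Theorem~\ref{thm}(i)}
We drop the superscript $\ep$. Let $\nu$ be either $\mu$ or $\rho$, and on a bond of $k^0$ put $a=\nu(x)k(x,y)$ and $b=\nu(y)k(y,x)$. By~\eqref{eq:close} and detailed balance, both $a$ and $b$ equal $\gamma+O(\ep)$, with the same $\gamma=\rho^0(x)k^0(x,y)>0$. Therefore
\begin{equation}\label{eq:bond}
\begin{split}
 (a-b)\log\frac ab&=\frac{(a-b)^2}{\gamma}+O(\ep^3),\\
 4\bigl(\sqrt a-\sqrt b\,\bigr)^2&=\frac{(a-b)^2}{\gamma}+O(\ep^3).
\end{split}
\end{equation}
Summing over bonds gives $\si(\nu)=4H(\nu)+O(\ep^3)$ and $H(\nu)=O(\ep^2)$. Since $\delta=O(\ep)$, inequality~\eqref{eq:delta} yields
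\[
 I(\mu)=H(\mu)-H(\rho)+O(\ep^3)=\frac14\bigl[\si(\mu)-\si(\rho)\bigr]+O(\ep^3).
\]
This proves part~(i).\qed

\section{New bonds: proof of Theorem~\ref{thm}(ii)}\label{sec:new}

On a new bond, the rates $\kappa=k^\ep(x,y)$ and $\kappa'=k^\ep(y,x)$ are smooth nonnegative functions that vanish at the interior point $\ep=0$. Both are therefore $O(\ep^2)$. So we still have $H(\rho)=O(\ep^2)$, and~\eqref{eq:delta} still gives
\[
 I(\mu)=H(\mu)-H(\rho)+O(\ep^3).
\]
It remains to compare the values of $\si-4H$ at $\mu$ and at $\rho$.

By~\eqref{eq:bond}, each bond of $k^0$ contributes $O(\ep^3)$ to both values. A new bond contributes to $\si(\nu)-4H(\nu)$ the amount
\[
 \bigl[\nu(x)\kappa-\nu(y)\kappa'\bigr]\log\frac{\kappa}{\kappa'}+r(\nu),
\]
where
\[
 r(\nu)=\bigl[\nu(x)\kappa-\nu(y)\kappa'\bigr]\log\frac{\nu(x)}{\nu(y)}
 -4\Bigl(\sqrt{\nu(x)\kappa}-\sqrt{\nu(y)\kappa'}\Bigr)^2 .
\]
Now $r$ is a linear combination of fixed smooth functions of $\nu>0$, with coefficients $\kappa$, $\kappa'$ and $\sqrt{\kappa\kappa'}$, all $O(\ep^2)$. Hence $r(\mu)-r(\rho)=O(\ep^3)$. The differences of the terms containing $\log(\kappa/\kappa')$ add up to $B^\ep$. Thus
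\[
 \si(\mu)-\si(\rho)=4\bigl[H(\mu)-H(\rho)\bigr]+B^\ep+O(\ep^3),
\]
which proves the formula in~(ii). The last assertion follows because each term of $B^\ep$ is $O(\ep^3)$ times $\log(\kappa/\kappa')$.\qed

\begin{remark}\label{rem:ex}
The sufficient condition in~(ii) holds when the entropy change per jump stays bounded. It also holds for rates analytic in $\ep$, since then $\log(\kappa/\kappa')=O(\log(1/|\ep|))$. Smoothness alone is not enough. On $\Omega=\{1,2,3\}$ let the jumps $1\leftrightarrow2$ and $2\leftrightarrow3$ have rate one, and take
\[
 k^\ep(1,3)=\ep^2,\qquad k^\ep(3,1)=\ep^2e^{-1/\ep^2},\qquad \mu^\ep=\rho^\ep+(\ep,-\ep,0).
\]
Then $B^\ep=\ep$, so~\eqref{eq:MN} fails.
\end{remark}

\section{Conclusions}\label{sec:concl}

\subsection{Summary}
Relation~\eqref{eq:MN} combines two facts. The first holds for every irreducible finite chain: $I(\mu)$ equals the excess $H(\mu)-H(\rho)$, up to an error of at most $\delta H(\rho)$. The second holds near equilibrium, where $4H$ and $\si$ agree to leading order on each bond of the reference dynamics. Since $I\ge0$, part~(i) gives
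\[
 \si^\ep(\mu^\ep)\ge\si^\ep(\rho^\ep)-O(|\ep|^3),
\]
which is the minimum entropy production principle with a cubic error.

\subsection{Remarks}
\begin{enumerate}
\item The argument also gives a bound with no small parameter. With $s=\frac14\log(a/b)$ one has
\[
 (a-b)\log\frac ab=4\bigl(\sqrt a-\sqrt b\,\bigr)^2\,s\coth s,
 \qquad 1\le s\coth s\le1+\frac{s^2}{3}.
\]
Suppose that $|\log[\nu(x)k(x,y)/\nu(y)k(y,x)]|\le\alpha$ on every bond, for both $\nu=\mu$ and $\nu=\rho$. Then $0\le\si(\nu)-4H(\nu)\le\alpha^2\si(\nu)/48$, and~\eqref{eq:delta} gives
\[
 \bigl|4I(\mu)-\si(\mu)+\si(\rho)\bigr|\le\delta\,\si(\rho)+\frac{\alpha^2}{48}\max\{\si(\mu),\si(\rho)\}.
\]
Neither the number of states nor a spectral gap enters.

\item The approximation of $I$ by a Dirichlet form, an intermediate step in~\cite{MN}, follows as well. Put $f=\mu/\rho$. The trial function $g=\sqrt f$ gives the sum in~\eqref{eq:I} the value $D=-\sum_x\rho(x)\sqrt{f(x)}\,(L\sqrt f\,)(x)$. It corresponds to $v=\rho^{-1/2}$ in~\eqref{eq:key}, so that
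\[
 H(\mu)-D=\sum_{(xy)}\sqrt{f(x)f(y)}\Bigl(\sqrt{\rho(x)k(x,y)}-\sqrt{\rho(y)k(y,x)}\Bigr)^2 .
\]
The right-hand side is at most $MH(\rho)$. Together with~\eqref{eq:squeeze}, this gives
\[
 0\le I(\mu)-D\le(M-m)H(\rho).
\]
In the setting of Theorem~\ref{thm}, $m$ and $M$ can be taken to be $1+O(\ep)$, and the bound is $O(\ep^3)$.

\item Like the theorem in~\cite{MN}, Theorem~\ref{thm} concerns finite state spaces. Its thermodynamic reading requires state variables that are even under time reversal, since only then is~\eqref{eq:sigma} the physical entropy production. It therefore does not conflict with the counterexample of~\cite{L}, whose variable is an electric current.
\end{enumerate}

\end{document}
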